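# Isotonic inference for up-and-down experiments: Limit laws and an instance-optimal confidence interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference for a quantile of a monotone dose-response curve from an up-and-down experiment, in which each dose is determined by the preceding responses. The classical, biased coin, $k$-in-a-row and group designs are all covered. Isotonic regression is a standard analysis of such data, but the accompanying confidence intervals have been supported mainly by simulation. We first determine the large sample behavior of the isotonic estimator as the step $\delta$ between doses shrinks with the number of subjects $n$. The limit is Gaussian, after interpolation, when $\delta\gg n^{-2/5}$, and discrete when $\delta\asymp n^{-2/5}$. For smaller steps it is Chernoff's distribution, at rate $\delta^{1/6}n^{-1/3}$. We then construct an explicit interval that has guaranteed coverage for every monotone curve, step, starting dose and sample size. This interval is instance-optimal. If any honest interval has median length $\lambda$ at some curve, then with a constant multiple of its sample size ours has length at most $(1+\varepsilon)\lambda$ there, with high probability. No logarithmic factor is lost.

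## 1. Introduction

The up-and-down method is among the oldest sequential designs. Subjects are tested on a ladder of doses, and the dose is lowered after a response and raised after a non-response. The method was analyzed by Dixon and Mood (1948) for the median. It was extended to other quantiles by Derman (1957), Wetherill and Levitt (1965), Durham and Flournoy (1994) and Gezmu and Flournoy (2006), among others. It is in routine use in anesthesiology, toxicology, sensory research and materials testing; see Oron, Souter and Flournoy (2022).

When the dose-response curve is only assumed to be monotone, the maximum likelihood estimator is the isotonic regression of the response rates. Stylianou and Flournoy (2002) proposed inverting it to estimate the target quantile. Stylianou, Proschan and Flournoy (2003) studied bootstrap intervals for these experiments. Oron and Flournoy (2017) combined the fixed design bounds of Morris (1988) with the delta method and an approximate correction for sequential allocation. In their simulations of an up-and-down design, nominal 90% intervals cover between 75% and 77% of the time on one family of monotone curves, with no improvement as $n$ goes from 20 to 80 (their Table 7).

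Two basic questions thus appear to be open. What are the convergence rate and the limit law of the isotonic estimator when the ladder is refined, as it must be for consistency? And is there an interval that is valid under monotonicity alone and as short as the data permit?

The usual theory of isotonic regression does not answer them. Its limit theorems [e.g., Groeneboom and Wellner (1992); Mallick, Sarkar and Kuchibhotla (2023)] require a design that does not react to the responses. Here the doses are functions of the responses, and the observed response rates are biased [Flournoy and Oron (2020)]. Such feedback can be fatal. If the step is halved after every subject, all responders lie above all non-responders, and the isotonic fit jumps from 0 to 1 at a random point that need not approach the quantile.

In this paper we answer both questions for up-and-down designs. For steps of order $n^{-\gamma}$, $0<\gamma<1$, we find three limit regimes, separated at $\gamma=2/5$. A single interval is asymptotically valid in all three, and its nuisance parameters are estimated from one dose count. Our main result, Theorem 5.2, is not asymptotic. It concerns an explicit interval with finite-sample coverage, and it shows that this interval competes, at every monotone curve, with any honest interval designed for that curve. The proofs rest on an identity that ties the cumulative response sums to the number of times the walk crosses each gap in the ladder.

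Several ingredients come from earlier work. Discrete analogs of Chernoff's distribution appear, for independent data, in Zhang, Kim and Woodroofe (2001) and in Tang, Banerjee and Kosorok (2012). The device used in Section 4, calibration by the discrete law at an estimated grid parameter, is due to the latter. Judging an honest interval separately at each function follows Cai, Low and Xia (2013). Testing a candidate against a pilot estimate on held-out data is the principle of Wasserman, Ramdas and Balakrishnan (2020) and Takatsu and Kuchibhotla (2025). It makes validity easy, and the work here lies in bounding the length.

Section 2 sets up the model. Section 3 gives the limit laws, and Section 4 uses them for inference. Section 5 presents the finite-sample interval and its optimality. Section 6 discusses what remains open. The longer proofs are in the Appendix.

## 2. Formulation of the problem

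The doses are $x_k=x_0+k\delta$, $k\in\mathbb Z$. Given the past, a subject tested at *level* $k$ responds with probability $F_k$, where $F_k$ is nondecreasing in $k$. Fix $p\in(0,1)$ and put $\sigma^2=p(1-p)$.

We call $[x_k,x_{k+1}]$ *cell* $k$. It is a *target cell* if $F_k\le p\le F_{k+1}$. If $F_k=F(x_k)$ for a nondecreasing function $F$, then every $p$th quantile of $F$ lies in a target cell. Let $\mathcal F$ be the class of all nondecreasing sequences in $[0,1]$ that have a target cell.

The experiment consists of *trials*. A trial tests between 1 and $s$ subjects at the current level and ends with a move of $-1$, $0$ or $+1$ levels. A fixed *rule* decides when to end the trial and how to move, using only the responses in that trial and independent coin tosses. For response probability $q$, let $u(q)$ and $v(q)$ be the probabilities of moving up and down, and let $\mu(q)$ be the expected size of the trial. These are polynomials in $q$. Put $d=v-u$. We assume throughout:

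**(R)** $d(q)$ has the sign of $q-p$ for all $q\in[0,1]$, $d'(p)>0$ and $u(p)>0$.

Write $\chi=d'(p)/u(p)$. The standard designs satisfy (R).

- The biased coin design, for $p\le1/2$, has $s=1$, $v(q)=q$ and $u(q)=(1-q)p/(1-p)$, so $\chi=1/\sigma^2$. The classical design is the case $p=1/2$.
- The $s$-in-a-row design moves down at the first response and up after $s$ non-responses. It has $p=1-2^{-1/s}$ and $\chi=2s/(1-p)$.
- Group designs compare the number of responses among $s$ subjects with two cutoffs. Here $p$ is the solution of $u(p)=v(p)$.

Trial $i$ is run at level $X_i$, has $m_i$ subjects and $Y_i$ responses, and ends with the move $D_i=X_{i+1}-X_i$. The starting level $X_1$ is arbitrary but nonrandom. An *experiment with $n$ subjects* ends with the trial in which the $n$th subject is tested, so it has at most $n$ trials.

Let $N(k)$ be the number of subjects at level $k$, and let $\bar Y_k$ be their response rate. The maximum likelihood estimator $\hat F$ is the isotonic regression of the $\bar Y_k$ with weights $N(k)$. Define
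$$S(k)=\sum_i (Y_i-pm_i)1\{X_i\le k\},$$
and let $\hat k$ be the largest minimizer of $S$ over $\min X_i-1\le k\le\max X_i$. Then $\hat F_j\le p$ exactly when $j\le\hat k$ [see Robertson, Wright and Dykstra (1988), Chapter 1].

We write $\hat\theta$ for the midpoint of cell $\hat k$. The estimator of Stylianou and Flournoy, denoted $\tilde\theta$, is the point of that cell at which the linear interpolant of $\hat F$ equals $p$. If the cell lies outside the range of tested doses, we set $\tilde\theta=\hat\theta$.

The quantities $N$ and $S$ can be computed from any *stretch* of consecutive trials. For such a stretch, let $V(k)$ be half the number of moves across cell $k$. The following is a discrete form of Tanaka's formula.

**Lemma 2.1.** *For every stretch and all $j<k$,*
$$\Big|V(k)-V(j)-\sum_iD_i1\{j<X_i\le k\}\Big|\le k-j .$$

*Proof.* Let $\phi$ be the projection of $\mathbb R$ onto $[j+\frac12,k+\frac12]$. The difference $D_i1\{j<X_i\le k\}-\{\phi(X_{i+1})-\phi(X_i)\}$ equals $\frac12$ if the move crosses cell $k$, equals $-\frac12$ if it crosses cell $j$, and vanishes otherwise. Sum over $i$. $\square$

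For the classical design, $D_i=1-2Y_i$. Up to the boundary term in the lemma, the isotonic estimator therefore selects the cell that the walk crosses most often.

## 3. Asymptotic results

In this section and the next, the ladder depends on $n$ and $F_k=F(x_k)$. We make the following assumptions, referred to together as (A).

**(A1)** $F:\mathbb R\to[0,1]$ is nondecreasing, $F(\theta)=p$, and $F$ is differentiable at $\theta$ with derivative $f>0$.

**(A2)** $\delta\to0$, $n\delta/\log(1/\delta)\to\infty$, and the starting doses are bounded.

Condition (A2) gives the walk time to travel from its start to $\theta$. Label the levels so that $x_0\le\theta<x_1$, and let $\theta+\omega_n\delta$ be the midpoint of cell 0. Define
$$\bar N=n\Big(\frac{\chi f\delta}{2\pi}\Big)^{1/2},\qquad \eta_n=\Big(\frac{\bar Nf^2\delta^2}{\sigma^2}\Big)^{1/3}. \tag{3.1}$$
The first quantity is the number of subjects per level near the target.

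**Proposition 3.1.** *Under (A), if $k_n=o(\delta^{-1/2})$, then $\max_{|k|\le k_n}|N(k)/\bar N-1|\to0$ in probability.*

The second quantity compares the rise of $F$ over one step with the sampling error at one level. Since $\eta_n^3$ is proportional to $n\delta^{5/2}$, there are three cases. Below, $W$ is a standard two-sided Brownian motion.

### 3.1. The case $\delta\gg n^{-2/5}$

Let $\theta_n$ be the point at which the linear interpolant of the points $(x_k,F_k)$ equals $p$.

**Theorem 3.2.** *Suppose that (A) holds and $\eta_n\to\infty$. Then $P(|\hat k|\le1)\to1$. If also $\omega_n\to\omega$, then $\sqrt{\bar N}(\tilde\theta-\theta_n)$ converges in distribution to a normal law with mean zero and variance $(\frac12+2\omega^2)\sigma^2/f^2$.*

The interpolation error $\theta_n-\theta$ is $o(\delta)$. Without further smoothness, it can exceed the sampling error.

### 3.2. The case $\delta\ll n^{-2/5}$

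Let $\mathcal Z=\arg\min_t\{W(t)+t^2\}$, which has Chernoff's distribution.

**Theorem 3.3.** *Suppose that (A) holds and $\eta_n\to0$. Then $\eta_n\hat k\to_d2^{2/3}\mathcal Z$. Equivalently,*
$$n^{1/3}\delta^{-1/6}(\hat\theta-\theta)\to_d\Big(\frac{32\pi\sigma^4}{\chi f^5}\Big)^{1/6}\mathcal Z .$$
*The same limit holds for $\tilde\theta$.*

### 3.3. The case $\delta\asymp n^{-2/5}$

For $\eta>0$ and $|\omega|\le\frac12$, define
$$J_{\eta,\omega}=\arg\min_{k\in\mathbb Z}\big\{W(\eta k)+\tfrac12\eta^2(k+\omega)^2\big\}.$$

**Theorem 3.4.** *Suppose that (A) holds, $\eta_n\to\eta\in(0,\infty)$ and $\omega_n\to\omega$. Then $\hat k\to_dJ_{\eta,\omega}$, and so $(\hat\theta-\theta)/\delta\to_dJ_{\eta,\omega}+\omega$.*

### 3.4. A comparison of the three cases

With independent doses spread over a fixed interval, the transition to Chernoff's distribution occurs at spacing $n^{-1/3}$. An up-and-down walk spends its time within about $\sqrt\delta$ of $\theta$, and this concentration moves the transition to $n^{-2/5}$. For $\delta=n^{-\gamma}$, the error of $\hat\theta$ is $O_P(n^{-\min\{\gamma,(2+\gamma)/6\}})$. The exponent approaches the parametric value $1/2$ as $\gamma\uparrow1$.

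The rule enters the limit laws only through $\chi$. At $p=1-2^{-1/2}$, for example, the two-in-a-row design has $\chi\approx5.66$ and the biased coin design has $\chi\approx4.83$. The former is therefore slightly more accurate.

## 4. Adaptive inference for the quantile

The limit laws involve the slope $f$, which is usually estimated by smoothing. Here the slope is revealed by how tightly the walk concentrates. Eliminating $f\delta$ from (3.1) gives $\eta_n^3=4\pi^2\bar N^5/(\chi^2\sigma^2n^4)$. We therefore put
$$\hat\eta=\Big(\frac{4\pi^2\max\{N(\hat k),1\}^5}{\chi^2\sigma^2n^4}\Big)^{1/3}.$$
For $\alpha\in(0,1)$, let $w(\eta)$ be the smallest integer $w\ge1$ such that $P(|J_{\eta,\omega}|>w)\le\alpha$ for all $|\omega|\le\frac12$. Let $\tilde I$ be the union of the cells $k$ with $|k-\hat k|\le w(\hat\eta)$.

**Theorem 4.1.** *Under (A), $\liminf P(\theta\in\tilde I)\ge1-\alpha$. If $\eta_n\to0$, then $P(\theta\in\tilde I)\to1-\alpha$.*

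The interval needs no bandwidth and no decision about which case of Section 3 applies. It does rely on (A), and the next section removes that assumption.

## 5. A finite-sample procedure and its optimality

From now on, an interval is a set of consecutive cells, and $|I|$ is the number of cells in $I$. An interval $I$ is *honest at level* $1-\alpha$ if $P_F(k\in I)\ge1-\alpha$ for every $F\in\mathcal F$ and every target cell $k$ of $F$.

Split the experiment after the trial in which the number of subjects reaches $n/2$. Superscripts $(1)$ and $(2)$ refer to the two halves. From the first half, compute the isotonic estimate $k_1=\hat k^{(1)}$ and the largest dose count $N^*=\max_jN^{(1)}(j)$. For $k\ne k_1$, put
$$Z_k=S^{(2)}(k)-S^{(2)}(k_1),\qquad \rho_k=\min\{n/2,\ N^*|k-k_1|\}.$$
Let $n_k$ be the number of second-half subjects at the levels lying between cells $k$ and $k_1$. *Reject* cell $k$ if
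$$Z_k\ge\Big(\frac{\log(1/\alpha)}8\Big)^{1/2}\Big(\sqrt{\rho_k}+\frac{n_k}{\sqrt{\rho_k}}\Big). \tag{5.1}$$
Let $\hat I$ be the smallest interval containing $k_1$ and all cells that are not rejected.

**Theorem 5.1.** *For every $n$ and every starting level, $\hat I$ is honest at level $1-\alpha$.*

*Proof.* Let $k$ be a target cell, and condition on the first half. Suppose that $k>k_1$; the case $k<k_1$ is symmetric. Then $Z_k$ is a sum of terms $(\text{response}-p)$ over subjects at levels $j\le k$, where $F_j\le p$. By Hoeffding's lemma, for each $t>0$ the quantity $\exp(tZ_k-t^2n_k/8)$, updated subject by subject, is a supermartingale started at 1. It therefore ends at or above $1/\alpha$ with probability at most $\alpha$. For $t=\{8\log(1/\alpha)/\rho_k\}^{1/2}$, this event is (5.1). $\square$

This standard argument [see Howard et al. (2020)] applies to any sequential allocation, including a ladder with a lowest and a highest dose. When $n_k=\rho_k$, the threshold in (5.1) is Hoeffding's bound for a single prespecified sum. There is no correction for multiplicity.

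We can now state the main result.

**Theorem 5.2.** *There is a constant $C$, depending only on the rule, with the following property. Let $I$ be any interval, possibly randomized, that is honest at level $7/8$ for an experiment with $n_0$ subjects, run with the same rule and starting level as ours. Suppose that $F\in\mathcal F$ and the integer $\lambda$ satisfy*
$$P_F(|I|\le\lambda)\ge\tfrac12 .$$
*Let $\alpha,\beta,\varepsilon\in(0,1)$ and*
$$n\ge C\varepsilon^{-2}\{\beta^{-2}+\log(1/\alpha)\}\,n_0 .$$
*Then, in the experiment with $n$ subjects, with probability at least $1-\beta$ under $F$,*
$$|\hat I|\le(1+\varepsilon)\lambda ,$$
*and $\hat k$ is within $(1+\varepsilon)\lambda$ of every target cell.*

**Remark 5.3.** The competitor $I$ may be constructed with knowledge of $F$, provided that it is honest. The curve may have jumps or flat stretches, and it may behave differently on the two sides of the target. We do not assume that the walk starts near the target or reaches equilibrium. The proof derives what it needs from the existence of a short competitor.

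**Corollary 5.4.** *Under (A), the length of $\hat I$ on the dose scale is $O_P(\delta+\delta^{1/6}n^{-1/3})$. No interval that is honest at level $7/8$ has median length of smaller order.*

## 6. Concluding discussion

We have obtained the limit laws of the isotonic quantile estimator under up-and-down sampling, together with an honest interval that is optimal at every monotone curve up to a constant factor in sample size. We close with the limits of these results.

*Constants.* The coverage of $\hat I$ involves no unspecified constant. The constant in Theorem 5.2 has not been optimized, however, and we have not studied either interval by simulation. For very small samples, $\hat I$ will often be unbounded.

*The design.* Theorem 5.2 compares analyses of the same design on an unbounded ladder. It does not say that the design itself is optimal.

*Further possibilities.* Centered isotonic regression [Oron and Flournoy (2017)] shifts the estimate by an amount comparable to a block length, so its limit law does not follow from Theorem 3.3. We have also not derived a limit law for steps so small that (A2) fails, although Theorems 5.1 and 5.2 continue to apply there.

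## Appendix: Proofs

Throughout, cell 0 is a target cell and the walk is continued indefinitely. The letters $c$ and $C$ denote positive constants that depend only on the rule. Under (A) they may also depend on $F$ and on the bound for the starting doses.

Reflecting the levels about $\frac12$, and exchanging responses with non-responses, turns a rule satisfying (R) into another such rule. We therefore often argue only for levels $k\ge1$. By (R) and compactness,
$$c|q-p|\le|d(q)|\le C|q-p|,\qquad v\ge c\ \text{on }[p,1],\qquad u\ge c\ \text{on }[0,p]. \tag{A.1}$$

Let $L(k)$ be the number of trials at level $k$ in a stretch. We write $L_t$ and $V_t$ when the stretch consists of the first $t$ trials, and $E_x$ when the walk starts at $x$. Consider the four sequences of bounded martingale differences
$$Y_i-F_{X_i}m_i,\quad m_i-\mu(F_{X_i}),\quad 1\{D_i=1\}-u(F_{X_i}),\quad 1\{D_i=-1\}-v(F_{X_i}).$$
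For an interval $B$ of levels, let $M(B)$ be the maximum of $|\sum_i\xi_i1\{X_i\in B'\}|$. The maximum is over these four sequences $\xi$, all subintervals $B'\subset B$, and all stretches within the first $n$ trials. Put $M=M(\mathbb Z)$.

For any such stretch, Lemma 2.1 gives
$$\Big|V(k)-V(j)+\sum_{j<l\le k}d(F_l)L(l)\Big|\le k-j+2M. \tag{A.2}$$
Upward and downward crossings of a cell alternate. Hence each of
$$|V(k)-u(F_k)L(k)|,\qquad |V(k-1)-v(F_k)L(k)|,\qquad |N(k)-\mu(F_k)L(k)| \tag{A.3}$$
is at most $M+\frac12$.

We use two conditions, indexed by $\ell\ge1$. Both remain true when $\ell$ is increased.

**(S1)** $|F_k-p|\ge1/\ell$ whenever $|k|>\ell$.

**(S2)** The expected number of trials up to the first upward crossing of cell 0 is at most $\ell^2$.

A *round trip* runs from one upward crossing of cell 0 to the next. Round trips are i.i.d. Let $\zeta$ be the number of subjects in one of them, and put
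$$\kappa=E\zeta,\qquad G=n/\kappa .$$

**Lemma A.1.** *Assume (S1).*

*(a) The expected number of trials needed to pass from $k$ to $k-1$, for $k\ge1$, or from $k$ to $k+1$, for $k\le0$, is at most $C\ell$.*

*(b) $\kappa\le C\ell$ and $E\zeta^2\le C\kappa\ell^2$.*

*(c) $E_xL_t(k)\le C(t+\ell^2)/\kappa$ for all $x$, $k$ and $t\ge1$.*

*Proof.* During a passage from $k\ge1$ to $k-1$, the expected number of trials at level $j\ge k$ is
$$\frac1{v(F_j)}\prod_{k\le i<j}\frac{u(F_i)}{v(F_i)}. \tag{A.4}$$
Every factor in the product is at most 1, and those with $i>\ell$ are at most $1-c/\ell$. Summing over $j$ proves (a), and hence $\kappa\le C\ell$.

Let $e_j$ be the expected number of trials at level $j$ in a round trip. For $j\ge1$ it is given by (A.4) with $k=1$. Thus $e_j$ is comparable to a nonincreasing sequence that decays geometrically, with ratio at most $1-c/\ell$, beyond $\ell$. It follows that $\sum_j(|j|+1)e_j\le C\ell\sum_je_j\le C\ell\kappa$.

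If a round trip has $\tau$ trials, then $\tau^2\le2\sum_{i\le\tau}(\tau-i+1)$. By (a), the expected number of remaining trials from level $j$ is at most $C\ell(|j|+1)$. Hence $E\tau^2\le C\kappa\ell^2$. Since $\zeta\le s\tau$, this proves (b).

Lorden's (1970) inequality bounds the expected number of renewals in $[0,y]$, including the one at 0, by $y/\kappa+E\zeta^2/\kappa^2$. Taking $y=st$ gives $E_xV_t(0)\le C(t+\ell^2)/\kappa$.

Now let $k\ge1$. Taking expectations in Lemma 2.1 gives $E_xV_t(k-1)\le E_xV_t(j)+k-1-j$ for $0\le j<k$. Put $r=\lceil\sqrt t\rceil$. If $k\le r$, take $j=0$. Otherwise some $j\in[k-r,k-1]$ has $E_xV_t(j)\le t/r$. In either case,
$$E_xV_t(k-1)\le E_xV_t(0)+2\sqrt t.$$
Finally, $2\sqrt t\le(t+\ell^2)/\ell\le C(t+\ell^2)/\kappa$ and $v(F_k)E_xL_t(k)\le E_xV_t(k-1)+\frac12$. This proves (c). $\square$

**Lemma A.2.** *Assume (S1) and $n\ge\ell^2$. Then $EM(B)^4\le CG^2|B|^2$ for every finite interval $B$, and $P(M>K\sqrt n)\le C/K$ for all $K\ge1$.*

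*Proof.* Put $a_k=\{EL_n(k)^2\}^{1/2}$. The Markov property gives $a_k\le\sqrt2E_kL_n(k)$. By the inequalities of Burkholder and Minkowski, for every interval $B'$,
$$E\Big|\sum_{i\le n}\xi_i1\{X_i\in B'\}\Big|^4\le C\Big(\sum_{k\in B'}a_k\Big)^2 .$$
We use the following case of Theorem 1 of Móricz (1976). Suppose that the sums of a finite sequence of random variables over all index intervals $B'$ have fourth moments at most $(\sum_{B'}a_k)^2$. Then the largest absolute partial sum has fourth moment at most a universal constant times $(\sum a_k)^2$, where the last sum runs over all indices.

The maximum over subintervals is a submartingale in time. Móricz's inequality and Doob's inequality therefore give
$$EM(B)^4\le C\Big(\sum_{k\in B}a_k\Big)^2 .$$
The first assertion follows from Lemma A.1(c).

For the second, let $B$ consist of the levels that are visited in the first $n$ trials with probability at least $1/K$. Since moves are to neighboring levels, $B$ is an interval containing $X_1$. Those trials leave $B$ with probability at most $2/K$. For $k\in B$, the strong Markov property gives $E_kL_n(k)\le K\,EL_{2n}(k)$. Hence $\sum_Ba_k\le3Kn$, and $P(M(B)>K\sqrt n)\le C/K^2$. $\square$

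For a stretch, define the nonnegative quantities
$$A(k)=\sum_{0<j\le k}(F_j-p)N(j)\quad(k\ge0),\qquad A(k)=\sum_{k<j\le0}(p-F_j)N(j)\quad(k<0).$$
Given $h\ge1$, put
$$\psi(k)=\min\big\{\sqrt n,\ \sqrt{Gh}\,\max(1,|k|/h)^{3/4}\big\}.$$

**Lemma A.3.** *Assume (S1) and (S2). Let $K,h\ge1$ and $n\ge C_0K^2\ell^2$, where $C_0$ is a sufficiently large constant. With probability at least $1-C/K$, the following hold for the whole experiment and for each half.*

*(a) $M\le K\sqrt n$, and $M([-|k|,|k|])\le K\psi(k)$ for all $k$. In particular, $|S(k)-S(0)-A(k)|\le K\psi(k)$.*

*(b) $V(0)/G$ is within $CK\ell/\sqrt n$ of $1$ for the whole experiment, and of $\frac12$ for each half.*

*(c) $cG\le\max_kN(k)\le CG$.*

*(d) For each $k\ne0$, either $A(k)\ge cG$, or $N(j)\ge cG$ for every level $j$ between cells $0$ and $k$.*

*Proof.* Since $G\ge cn/\ell$, the ratio $K\sqrt n/G$ is as small as we wish when $C_0$ is large.

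(a) By Lemma A.2, for $j\ge0$,
$$P\big\{M([-2^jh,2^jh])>K\sqrt{Gh}\,2^{3(j-1)/4}\big\}\le CK^{-4}2^{-j}.$$
Sum over $j$, and use the second part of the same lemma.

(b) Let $\Sigma_j$ be the number of subjects tested up to the $j$th upward crossing of cell 0. Put $j^*=\lceil2G\rceil$. By (S2), Lemma A.1(b) and Doob's inequality,
$$E\max_{j\le j^*}|\Sigma_j-j\kappa|\le s\ell^2+\kappa+2(j^*E\zeta^2)^{1/2}\le C\ell\sqrt n .$$
So the maximum is at most $K\ell\sqrt n\le n/2$, except with probability $C/K$. On this event $\Sigma_{j^*}>n+s$. If $U$ upward crossings have occurred when $t\le n+s$ subjects have been tested, then $\Sigma_U\le t<\Sigma_{U+1}$, with $\Sigma_0=0$. Hence $|U\kappa-t|\le K\ell\sqrt n+\kappa$. Apply this at the end of each half.

We now work on the events in (a) and (b). There $G/3\le V(0)\le2G$ for all three stretches.

(c) The lower bound follows from $N(1)\ge V(0)-\frac12$. For $k\ge1$, choose $j\in[0,k-1]$ with $k-1-j\le\sqrt n$ such that either $j=0$ or $V(j)\le\sqrt n$. This is possible because $\sum_jV(j)\le n$. By (A.2), $V(k-1)\le3G$. Then (A.1) and (A.3) give $N(k)\le sL(k)\le CG$.

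(d) Let $k\ge1$, and suppose that $A(k)<cG$ for a small constant $c$. By (A.1), $\sum_{0<l\le k}d(F_l)L(l)\le G/12$. For $1\le j\le\min(k,\sqrt n)$, (A.2) then gives
$$L(j)\ge V(j)-\tfrac12\ge G/3-G/12-(2K+1)\sqrt n-\tfrac12\ge G/6 .$$
There are at most $n$ trials, and $\lfloor\sqrt n\rfloor G/6>n$. Hence $k<\sqrt n$, and the bound holds for all $1\le j\le k$. $\square$

The next result localizes both the estimator and the interval.

**Proposition A.4.** *Assume (S1) and (S2). Let $a,b\ge0$ be integers, and let $\Delta>0$ be such that $F_k\ge p+\Delta$ for $k>a$ and $F_k\le p-\Delta$ for $k\le-b$. Put*
$$h=a+b+1,\qquad \Lambda=\min\{\sqrt n/\ell,\ \Delta\sqrt{Gh}\},\qquad Q=[-b-\varepsilon h,\ a+\varepsilon h].$$
*If $\alpha,\beta,\varepsilon\in(0,1)$ and $\varepsilon\Lambda\ge C\{\beta^{-1}+\sqrt{\log(1/\alpha)}\}$ for a sufficiently large $C$, then*
$$P(\hat k\in Q,\ \hat I\subset Q)\ge1-\beta .$$

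*Proof.* Apply Lemma A.3 with $K$ a suitable multiple of $1/\beta$, and work on its event.

Let $k>a+\varepsilon h$. Then $k-a\ge\varepsilon\max(k,h)/2$. By part (d), for each of the three stretches,
$$A(k)\ge c\min\{G,\ G\Delta(k-a)\}\ge c\varepsilon\Lambda\psi(k).$$
The last step uses $G\ge c\Lambda\sqrt n$ and $G\Delta\max(k,h)\ge\Lambda\sqrt{Gh}\max(1,k/h)$. The same argument applies to the left of $Q$. By part (a),
$$S(k)-S(0)\ge(c\varepsilon\Lambda-K)\psi(k)>0\qquad\text{for all }k\notin Q. \tag{A.5}$$
Each stretch crosses cell 0, so $0$ is among the indices over which $S$ is minimized. Hence both $\hat k$ and $k_1$ lie in $Q$. In particular, $|k_1|\le2h$ and $\psi(k_1)\le2\psi(0)$.

Next we show that $k_1$ nearly minimizes $S^{(2)}$. Since $S^{(1)}(k_1)\le S^{(1)}(0)$, part (a) gives $A^{(1)}(k_1)\le K\psi(k_1)\le K\sqrt n$. This rules out the first alternative in part (d). So every level $j$ between cells 0 and $k_1$ has $N^{(1)}(j)\ge cG$, and by part (c), $N^{(2)}(j)\le CN^{(1)}(j)$. Therefore $A^{(2)}(k_1)\le CK\psi(0)$, and
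$$S^{(2)}(k_1)-S^{(2)}(0)\le CK\psi(0).$$
Together with (A.5), this yields $Z_k\ge(c\varepsilon\Lambda-CK)\psi(k)$ for all $k\notin Q$.

It remains to bound the threshold. By part (c), $n_k\le C\rho_k$. Since $|k-k_1|\le3\max(|k|,h)$, we also have
$$\rho_k\le C\min\{n,\ G\max(|k|,h)\}\le C\psi(k)^2 .$$
The right side of (5.1) is thus at most $C\sqrt{\log(1/\alpha)}\,\psi(k)$. Every $k\notin Q$ is rejected. $\square$

**Proof of Theorem 5.2.** Relabel and reflect so that cell 0 is a target cell of $F$ and $X_1\ge1$. In Steps 1–4, $P_F$ is the law of the experiment with $n_0$ subjects, and TV denotes total variation distance.

Suppose that $F'\in\mathcal F$ has two target cells whose indices differ by at least $\lambda$. By honesty, $I$ contains both with $P_{F'}$-probability at least $3/4$. Then $P_{F'}(|I|\le\lambda)\le1/4$, so
$$\mathrm{TV}(P_F,P_{F'})\ge1/4. \tag{A.6}$$
On the other hand, let $F'$ be obtained from $F$ by replacing $F_k$ with $p$ on a set $B$ of levels. The chain rule for Kullback–Leibler divergence and Pinsker's inequality give
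$$\mathrm{TV}(P_F,P_{F'})^2\le\frac1{2\sigma^2}\sum_{k\in B}(F_k-p)^2E_FN(k). \tag{A.7}$$
Let $F^-$ and $F^+$ be the curves obtained with $B=(-\infty,0]$ and $B=[1,\infty)$. Both belong to $\mathcal F$ and have infinitely many target cells, so both satisfy (A.6).

*Step 1: the walk reaches the target.* The experiments under $F$ and $F^-$ can be coupled to agree until level 0 is reached. By (A.6), the walk under $F$ reaches level 0 within $n_0$ trials with probability at least $1/4$.

*Step 2: (S1) holds with $\ell=C\sqrt{n_0}$.* Put $R=\lceil9\sqrt{n_0}\rceil$. By monotonicity, it suffices to show that
$$p-F_{-4R}\ge c/\sqrt{n_0},\qquad F_{4R}-p\ge c/\sqrt{n_0}. \tag{A.8}$$
Under any curve with target cell 0, the process $(X_i-\frac12)^2-i$ is a supermartingale. By optional stopping, a walk started in $[0,R]$ leaves $[-4R,4R]$ within $n_0$ trials with probability at most $(R^2+n_0)/(4R)^2\le1/8$. By the strong Markov property at level 0, a walk started at any positive level goes below $-4R$ within $n_0$ trials with probability at most $1/8$.

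Let $F'$ be obtained from $F$ with $B=[-4R,0]$. The last bound gives $\mathrm{TV}(P_{F'},P_{F^-})\le1/8$, so $\mathrm{TV}(P_F,P_{F'})\ge1/8$. By (A.7), $(n_0+s)(p-F_{-4R})^2\ge c$. This is the first half of (A.8). If $X_1\le R$, the same argument with $F^+$ gives the second half.

Suppose instead that $X_1>R$. Consider the martingale $H_t=\sum_{i\le t}\{D_i+d(F_{X_i})\}$. By Kolmogorov's inequality,
$$P\Big(\max_{t\le n_0}|H_t|\ge R/4\Big)\le16n_0/R^2<1/4.$$
By Step 1, there is a path that reaches level 0 within $n_0$ trials and has $\max_{t\le n_0}|H_t|<R/4$. Between its last visit to $R$ and its arrival at 0, this path uses only the levels $1,\dots,R$. By (A.1),
$$R\le Cn_0(F_R-p)+R/2.$$
This gives the second half of (A.8).

*Step 3: (S2) holds with $\ell=C\sqrt{n_0}$.* Let $T$ be the number of trials needed to reach level 0, and put $g(x)=E_xT$ for $x\ge1$. By Step 2 and Lemma A.1(a), $g$ is finite and increasing, with increments at most $C\sqrt{n_0}$. On the event $\{T>n_0\}$ we have $X_{n_0+1}-X_1\le H_{n_0}$. By Step 1 and the Markov property,
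$$g(X_1)\le n_0+\tfrac34g(X_1)+C\sqrt{n_0}\,E|H_{n_0}| .$$
Since $E|H_{n_0}|\le\sqrt{n_0}$, we get $g(X_1)\le Cn_0$. The subsequent passage to level 1 takes at most $C\sqrt{n_0}$ trials on average.

*Step 4: few levels are close to the target.* Put $\Delta=c_1\{\kappa/(\lambda n_0)\}^{1/2}$, where $c_1$ is a small constant, and let
$$a=\#\{k\ge1:F_k<p+\Delta\},\qquad b=\#\{k\le0:F_k>p-\Delta\}.$$
Suppose that $a+b\ge\lambda$. Choose integers $0\le a'\le a$ and $0\le b'\le b$ with $a'+b'=\lambda$. Let $F'$ be obtained from $F$ with $B=[1-b',a']$. Then $F'\in\mathcal F$, and the cells $-b'$ and $a'$ are target cells of $F'$. So (A.6) applies.

However, Lemma A.1(c) gives $E_FN(k)\le Cn_0/\kappa$. The right side of (A.7) is therefore at most $C\lambda\Delta^2n_0/\kappa=Cc_1^2$. For small $c_1$ this contradicts (A.6). Hence $a+b<\lambda$, and by increasing $a$ if necessary we may take $a+b+1=\lambda$.

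*Step 5: conclusion.* Apply Proposition A.4 to the experiment with $n$ subjects, with these $a$, $b$ and $\Delta$, and with $\varepsilon/2$ in place of $\varepsilon$. Here $h=\lambda$ and $\Delta^2Gh=c_1^2n/n_0$, so $\Lambda\ge c\sqrt{n/n_0}$. The hypothesis on $n$ implies the condition of the proposition. The set $Q$ contains every target cell and at most $(1+\varepsilon)\lambda$ integers. $\square$

**Proof of Proposition 3.1.** By (A1), $|F(x)-p|\ge c\min(1,|x-\theta|)$. Hence (S1) holds with $\ell=C\delta^{-1/2}$.

For $k\ge2$, (A.4) shows that the passage from $k$ to $k-1$ takes at most $C/\min(1,k\delta)$ trials on average. The analogous bound holds on the left, and Lemma A.1(a) covers the levels adjacent to cell 0. Since $|X_1|\le C/\delta$, both (S1) and (S2) hold with
$$\ell^2=C\delta^{-1}\log(1/\delta)=o(n).$$

Next, $\log\{u(q)/v(q)\}=-\chi(q-p)+o(|q-p|)$ as $q\to p$. For $k=\lfloor y/\sqrt\delta\rfloor$, formula (A.4) and its mirror image give $e_k\to u(p)^{-1}\exp(-\chi fy^2/2)$. They also give $e_k\le Ce^{-c|y|}$. By dominated convergence,
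$$\kappa=\sum_k\mu(F_k)e_k\sim\frac{\mu(p)}{u(p)}\Big(\frac{2\pi}{\chi f\delta}\Big)^{1/2}.$$
Thus $G\mu(p)/u(p)\sim\bar N$, and $\sqrt n=o(G)$.

By Lemma A.3, $V(0)/G\to1$ in probability and $M=o_P(G)$. Take $j=0$ and $0<k\le k_n$ in (A.2), and argue symmetrically on the left. By Lemma A.3(c), the sum in (A.2) is $O_P(G\delta k_n^2)=o_P(G)$. Also $k_n=o(G)$. Hence $V(k)/G\to1$ in probability, uniformly over $|k|\le k_n$. Now (A.3) gives, uniformly over the same range,
$$L(k)=\frac{G}{u(p)}\{1+o_P(1)\},\qquad N(k)=\bar N\{1+o_P(1)\}. \tag{A.9}$$
This proves the proposition. $\square$

**Proof of Theorems 3.2–3.4.** We first localize $\hat k$. Fix a large $K$, and apply Proposition A.4 with $a=b=\lceil K/\eta_n\rceil$ and $\Delta=fa\delta/2$. These choices are admissible for large $n$, because $a\delta\to0$. They give $\Delta^2Gh\ge cK^3$. Consequently,
$$|\hat k|+|\hat I|=O_P(1+1/\eta_n). \tag{A.10}$$
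If $\eta_n\to\infty$, take $a=b=1$ and $\varepsilon=1/4$. This gives $P(|\hat k|\le1)\to1$.

Note that $\eta_n^3/\delta^{3/2}\asymp n\delta\to\infty$. So $1/\eta_n=o(\delta^{-1/2})$, and (A.9) holds on windows of the size in (A.10).

For an interval $B$ of levels, put $\Xi(B)=\sum_i(Y_i-F_{X_i}m_i)1\{X_i\in B\}$. By Wald's second identity, the predictable variation of this martingale is
$$\sum_{k\in B}F_k(1-F_k)\mu(F_k)L(k).$$
On the windows just described, this is $\sigma^2\bar N|B|\{1+o_P(1)\}$. Disjoint intervals give orthogonal martingales, and the increments are bounded. By the martingale central limit theorem [Hall and Heyde (1980), Chapter 3], for finitely many disjoint intervals the variables $\Xi(B)/(\sigma^2\bar N|B|)^{1/2}$ converge jointly to independent standard normals.

Put
$$\mathbb S_n(k)=\{\eta_n/(\sigma^2\bar N)\}^{1/2}\{S(k)-S(0)\}.$$
We have $F_j-p=f\delta(j-\frac12+\omega_n)\{1+o(1)\}$, uniformly on the same windows. By (A.9), the contribution of $A(k)$ to $\mathbb S_n(k)$ is
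$$\tfrac12\eta_n^2\{(k+\omega_n)^2-\omega_n^2\}\{1+o_P(1)\}.$$

*The case $\eta_n\to\eta\in(0,\infty)$.* The finite-dimensional distributions of $\mathbb S_n$ converge to those of $W(\eta k)+\frac12\eta^2\{(k+\omega)^2-\omega^2\}$. This process has an almost surely unique minimizer. With (A.10), Theorem 3.4 follows.

*The case $\eta_n\to0$.* The finite-dimensional distributions of $t\mapsto\mathbb S_n(\lfloor t/\eta_n\rfloor)$ converge to those of $W(t)+t^2/2$. By Lemma A.2, the oscillation of the martingale part over an interval of fixed length $r$ has fourth moment at most $Cr^2$ for large $n$. This gives asymptotic equicontinuity on compact sets. The argmax theorem [van der Vaart and Wellner (1996), Theorem 3.2.2] and (A.10) yield
$$\eta_n\hat k\to_d\arg\min_t\{W(t)+t^2/2\}=_d2^{2/3}\mathcal Z .$$
Since $\hat\theta-\theta=\delta(\hat k+\omega_n)$ and $|\tilde\theta-\hat\theta|\le\delta$, Theorem 3.3 follows from (3.1).

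*The case $\eta_n\to\infty$.* Here $G\delta^2\to\infty$. Fix $j\in\{-1,0,1,2\}$. Then $\bar Y_j-F_j=O_P(\bar N^{-1/2})=o_P(\delta)$. For large $n$, we also have $F_i-F_j\ge c\max\{\delta,|F_i-p|\}$ for all $i>j$. Apply (A.9) and parts (a) and (d) of Lemma A.3, with $h=1$. Outside an event of probability $C/K+o(1)$, for all $k>j$,
$$\sum_{j<i\le k}N(i)(\bar Y_i-\bar Y_j)\ge c\min\{G,\ G\delta(k-j)\}-CK\min\{\sqrt n,\ \sqrt G(k-j)\}.$$
The right side is positive for all $k>j$ once $n$ is large. Symmetrically, every average over a block of levels ending at $j-1$ is less than $\bar Y_j$. So level $j$ is not pooled, and $\hat F_j=\bar Y_j$ with probability tending to one.

On $[x_{-1},x_2]$, the interpolant of the $F_j$ has slopes $f+o(1)$. The interpolant of the $\hat F_j$ differs from it by the interpolant of the errors $\bar Y_j-F_j$. Hence $\tilde\theta-\theta_n=O_P(\bar N^{-1/2})=o_P(\delta)$. Since $(\theta_n-x_0)/\delta\to\frac12-\omega$, we obtain
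$$f(\tilde\theta-\theta_n)=-(\tfrac12+\omega)(\bar Y_0-F_0)-(\tfrac12-\omega)(\bar Y_1-F_1)+o_P(\bar N^{-1/2}).$$
The central limit theorem above completes the proof of Theorem 3.2. $\square$

**Proof of Theorem 4.1.** By (A.9) and (A.10), $\hat\eta/\eta_n\to1$ in probability. Passing to subsequences, we may assume that $\eta_n\to\eta\in[0,\infty]$ and $\omega_n\to\omega$. The interval covers $\theta$ whenever $|\hat k|\le w(\hat\eta)$.

If $\eta=\infty$, the coverage tends to 1, by Theorem 3.2 and because $w\ge1$.

Suppose that $0<\eta<\infty$. Since $W$ is continuous and grows sublinearly, and the minimizer is almost surely unique, $J_{\eta',\omega'}\to J_{\eta,\omega'}$ almost surely as $\eta'\to\eta$, for each $\omega'$. For each integer $1\le m<w(\eta)$, some $\omega'$ has $P(|J_{\eta,\omega'}|>m)>\alpha$, and this inequality persists for $\eta'$ near $\eta$. Hence $w(\hat\eta)\ge w(\eta)$ with probability tending to one. By Theorem 3.4, the lower limit of the coverage is at least $P(|J_{\eta,\omega}|\le w(\eta))\ge1-\alpha$.

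Finally, suppose that $\eta=0$. As $\eta'\to0$, the same properties of $W$ show that $\eta'J_{\eta',\omega'}$ converges almost surely, uniformly in $\omega'$, to the minimizer of $W(t)+t^2/2$. This minimizer has a positive density. Hence $\eta'w(\eta')$ converges to the $1-\alpha$ quantile of $2^{2/3}|\mathcal Z|$. By Theorem 3.3, the coverage tends to $1-\alpha$. $\square$

**Proof of Corollary 5.4.** The upper bound is (A.10), since $\delta/\eta_n\asymp\delta^{1/6}n^{-1/3}$.

An honest interval has a median length of at least one cell. So for the lower bound, we need only consider subsequences along which $\eta_n\to0$. Suppose that an honest interval has a median length of $\lambda_n=o(1/\eta_n)$ cells. By Theorem 5.2, in an experiment with $Cn$ subjects on the same ladder, $P(|\hat k|\le2\lambda_n)\ge1/2$. That experiment also satisfies (A), and so this contradicts Theorem 3.3. $\square$

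## References

Cai, T. T., Low, M. G. and Xia, Y. (2013). Adaptive confidence intervals for regression functions under shape constraints. *Ann. Statist.* **41** 722–750.

Derman, C. (1957). Non-parametric up-and-down experimentation. *Ann. Math. Statist.* **28** 795–798.

Dixon, W. J. and Mood, A. M. (1948). A method for obtaining and analyzing sensitivity data. *J. Amer. Statist. Assoc.* **43** 109–126.

Durham, S. D. and Flournoy, N. (1994). Random walks for quantile estimation. In *Statistical Decision Theory and Related Topics V* 467–476. Springer, New York.

Flournoy, N. and Oron, A. P. (2020). Bias induced by adaptive dose-finding designs. *J. Appl. Stat.* **47** 2431–2442.

Gezmu, M. and Flournoy, N. (2006). Group up-and-down designs for dose-finding. *J. Statist. Plann. Inference* **136** 1749–1764.

Groeneboom, P. and Wellner, J. A. (1992). *Information Bounds and Nonparametric Maximum Likelihood Estimation.* Birkhäuser, Basel.

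Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press, New York.

Howard, S. R., Ramdas, A., McAuliffe, J. and Sekhon, J. (2020). Time-uniform Chernoff bounds via nonnegative supermartingales. *Probab. Surv.* **17** 257–317.

Lorden, G. (1970). On excess over the boundary. *Ann. Math. Statist.* **41** 520–527.

Mallick, S., Sarkar, S. and Kuchibhotla, A. K. (2023). Generalized asymptotic limit theory and inference for isotonic regression. arXiv:2310.20058.

Móricz, F. (1976). Moment inequalities and the strong laws of large numbers. *Z. Wahrsch. Verw. Gebiete* **35** 299–314.

Morris, M. D. (1988). Small-sample confidence limits for parameters under inequality constraints with application to quantal bioassay. *Biometrics* **44** 1083–1092.

Oron, A. P. and Flournoy, N. (2017). Centered isotonic regression: Point and interval estimation for dose-response studies. *Stat. Biopharm. Res.* **9** 258–267. arXiv:1701.05964.

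Oron, A. P., Souter, M. J. and Flournoy, N. (2022). Understanding research methods: Up-and-down designs for dose-finding. *Anesthesiology* **137** 137–150.

Robertson, T., Wright, F. T. and Dykstra, R. L. (1988). *Order Restricted Statistical Inference.* Wiley, Chichester.

Stylianou, M. and Flournoy, N. (2002). Dose finding using the biased coin up-and-down design and isotonic regression. *Biometrics* **58** 171–177.

Stylianou, M., Proschan, M. and Flournoy, N. (2003). Estimating the probability of toxicity at the target dose following an up-and-down design. *Stat. Med.* **22** 535–543.

Takatsu, K. and Kuchibhotla, A. K. (2025). Honest inference for stochastic optimization. arXiv:2501.07772.

Tang, R., Banerjee, M. and Kosorok, M. R. (2012). Likelihood based inference for current status data on a grid: A boundary phenomenon and an adaptive inference procedure. *Ann. Statist.* **40** 45–72.

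van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer, New York.

Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. *Proc. Natl. Acad. Sci. USA* **117** 16880–16890.

Wetherill, G. B. and Levitt, H. (1965). Sequential estimation of points on a psychometric function. *Brit. J. Math. Statist. Psych.* **18** 1–10.

Zhang, R., Kim, J. and Woodroofe, M. (2001). Asymptotic analysis of isotonic estimation for grouped data. *J. Statist. Plann. Inference* **98** 107–117.
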